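\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\jump#1{[\![{#1}]\!]}
\def\mean#1{\{\!\!\{{#1}\}\!\!\}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Energy-conserving DG with dispersion order $4N+7$]{An energy-conserving discontinuous Galerkin method for the one-way wave equation with dispersion error of order $4N+7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy-conserving discontinuous Galerkin (DG) method of Fu and Shu carries an auxiliary variable that approximates zero. For polynomial degree $N$, Ainsworth and Fu proved that its dispersion error has order $2N+3$, and found by symbolic computation for $N\le17$ that a tuned flux gives order $2N+5$. We prove that, for every $N$, order $4N+7$ is attained if the diagonal mass matrix of the auxiliary variable is tuned as well. The unknowns and the stencil are unchanged, and the scheme still conserves a positive energy. No choice of positive diagonal gives a higher order for flux parameters with $5/8\le\alpha^2\le8/5$. With the original flux the best order is $4N+5$, attained by explicit integer weights. We also prove the $2N+5$ result for all $N$, with its constant in closed form.
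\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a wave is computed over many periods, the accuracy is usually limited by the accumulated errors in amplitude and phase. For discontinuous Galerkin (DG) schemes these errors are much smaller than the local approximation error, which is explained by a connection with Pad\'e approximation of the exponential \cite{HuAtkins,Ainsworth04}. An energy-conserving scheme does not damp a resolved wave, so it is natural to ask how small its phase error can be made. The role of the numerical flux has been examined in \cite{AMM,CCLX,AF}; error estimates for general fluxes are given in \cite{CCLX,SunXing}.

We study this question for the method of Fu and Shu \cite{FuShu} and the model problem
\begin{equation}\label{pde}
u_t+u_x=0,\quad x\in\mathbb R,\ t>0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Let $I_j=((j-\frac12)h,(j+\frac12)h)$, $j\in\mathbb Z$, and let $V_h^N\subset L^2(\mathbb R)$ consist of the functions that are polynomials of degree at most $N$ on each $I_j$. At a node, $v^-$ and $v^+$ are the left and right limits, $\jump v=v^+-v^-$ and $\mean v=\frac12(v^++v^-)$. As in \cite{AF}, the classical DG schemes with fluxes $u_h^-$ and $\mean{u_h}$ are labelled (U) and (C).

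Fu and Shu supplement \eqref{pde} with $\phi_t-\phi_x=0$, $\phi(\cdot,0)=0$, and couple the two equations through the fluxes. Since the exact $\phi$ vanishes, the mass matrix of the auxiliary equation can be changed without loss of consistency. To use this freedom, let $P_n$ be the Legendre polynomials in the local variable $s=2(x-jh)/h$, choose \emph{weights} $d_0,\dots,d_N>0$, and put
\[
\langle\phi,\psi\rangle_j=h\sum_{n=0}^N\frac{\phi_n\psi_n}{d_n}
\qquad\text{for }\phi|_{I_j}=\sum_n\phi_nP_n,\quad\psi|_{I_j}=\sum_n\psi_nP_n .
\]
The standard weights $d_n=2n+1$ give the $L^2(I_j)$ inner product. We seek $u_h(t),\phi_h(t)\in V_h^N$ with
\begin{subequations}\label{scheme}
\begin{align}
\int_{I_j}(u_h)_tv\,\mathrm dx-\int_{I_j}u_hv_x\,\mathrm dx
+\widehat u_hv^-|_{j+\frac12}-\widehat u_hv^+|_{j-\frac12}&=0,\\
\langle(\phi_h)_t,\psi\rangle_j+\int_{I_j}\phi_h\psi_x\,\mathrm dx
-\widehat\phi_h\psi^-|_{j+\frac12}+\widehat\phi_h\psi^+|_{j-\frac12}&=0
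\end{align}
\end{subequations}
for all $v,\psi\in V_h^N$ and all $j$, where, for a constant $\alpha>0$,
\begin{equation}\label{flux}
\widehat u_h=\mean{u_h}+\tfrac12\alpha\jump{\phi_h},\qquad
\widehat\phi_h=\mean{\phi_h}+\tfrac12\alpha\jump{u_h}.
\end{equation}
With $v=u_h$ and $\psi=\phi_h$, the two equations leave the terms $\pm\frac12\alpha\jump{u_h}\jump{\phi_h}$ at each node. These cancel, and so
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\Big(\int_{\mathbb R}u_h^2\,\mathrm dx+\sum_j\langle\phi_h,\phi_h\rangle_j\Big)=0 .
\end{equation}

Two members of this family are known, both with the standard weights. Method (A), from \cite{FuShu}, has $\alpha=1$. Method (A*), from \cite{AF}, has
\begin{equation}\label{Astar}
\alpha^2=\frac43\quad(N=0),\qquad
\alpha^{2(-1)^N}=\frac{(N+1)(2N+1)}{N(2N+3)}\quad(N\ge1).
\end{equation}
Ainsworth and Fu \cite{AF} proved that the error in the Floquet multiplier of (A) has order $2N+3$. For (A*) they obtained order $2N+5$ by symbolic computation for $N\le17$. We know of no earlier proof for general $N$, and of no variant with a higher order.

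We add two members. Method (B) is given by
\begin{equation}\label{B}
\alpha=1,\qquad d_0=4N+2,\qquad d_n=4N+3-2n\quad(1\le n\le N),
\end{equation}
and has order $4N+5$. Method (B*), constructed in Theorem \ref{thm:main}, tunes $\alpha$ together with the weights and has order $4N+7$. Evaluating the spatial operator costs the same as for (A) and (A*).

Altering a mass matrix to reduce dispersion is an established idea. Ainsworth and Wajid \cite{AW} gain two orders in this way for continuous elements. The flux reconstruction schemes of \cite{VCJ}, whose superconvergence is analysed in \cite{DN}, amount to DG with a modified mass for the highest Legendre mode. In our setting all $N+1$ auxiliary masses are free, and each is worth two orders.

Section \ref{sec:illus} works through the case $N=0$. The results for general $N$ are summarised in Section \ref{sec:main} and proved in Section \ref{sec:disp}. Section \ref{sec:concl} records what remains open.

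\section{Illustration of the dispersive behavior in the lowest order case}\label{sec:illus}

For $N=0$, the scheme \eqref{scheme}--\eqref{flux} is the difference scheme
\begin{align*}
2h\,\dot u_j+(u_{j+1}-u_{j-1})+\alpha(\phi_{j+1}-2\phi_j+\phi_{j-1})&=0,\\
2h\,d_0^{-1}\dot\phi_j-(\phi_{j+1}-\phi_{j-1})-\alpha(u_{j+1}-2u_j+u_{j-1})&=0 .
\end{align*}
With $\Omega=\omega h$, it has a solution proportional to $\ee^{i(j\kappa-\omega t)}$ exactly when
\[
(\Omega-\sin\kappa)(\Omega+d_0\sin\kappa)-\alpha^2d_0(1-\cos\kappa)^2=0 .
\]
For $\kappa=\Omega+\OO(\Omega^3)$, the $\kappa$-derivative of the left side is $-(1+d_0)\Omega(1+\OO(\Omega^2))$. Put $\gamma=d_0/(1+d_0)$. Expanding the left side at $\kappa=\Omega$, we find that $\kappa-\Omega$ equals $1+\OO(\Omega^2)$ times
\[
\frac{\Omega^3}6\Big[\Big(1-\frac{\Omega^2}{20}+\frac{\Omega^4}{840}\Big)
\Big(1-\frac{\gamma\Omega^2}6+\frac{\gamma\Omega^4}{120}\Big)
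-\frac{3\alpha^2\gamma}2\Big(1-\frac{\Omega^2}6+\frac{\Omega^4}{80}\Big)+\OO(\Omega^6)\Big].
\]
The $\Omega^3$ term vanishes if and only if $\alpha^2\gamma=\frac23$, as it does for (A*) and (B). The $\Omega^5$ term vanishes as well if and only if $\gamma=\frac7{10}$. This determines method (B*):
\begin{equation}\label{N0}
d_0=\frac73,\qquad\alpha^2=\frac{20}{21},\qquad
\kappa-\Omega=\frac{\Omega^7}{16800}+\OO(\Omega^9).
\end{equation}

In one experiment of \cite{AF}, a sine wave is advected with 20 cells per wavelength, so $\Omega=\pi/10$. The phase lag reaches about $0.08$ at $t=20$ for (A) and at $t=1500$ for (A*). The leading terms above predict the same lag at $t\approx9\times10^3$ for (B) and at $t\approx1.4\times10^6$ for (B*).

\section{Main results on the dispersion error}\label{sec:main}

A discrete Bloch wave of frequency $\omega$ is a solution of \eqref{scheme}--\eqref{flux} of the form
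\begin{equation}\label{bloch}
(u_h,\phi_h)|_{I_j}=\ee^{-i\omega t}\lambda^j\big(U(s),\Phi(s)\big),\qquad U,\Phi\in\mathbb P_N .
\end{equation}
For small $\Omega=\omega h$, one multiplier $\lambda=\lambda_{h,N}$ approximates the exact value $\ee^{i\Omega}$, and it has modulus one (Theorem \ref{thm:err}). Following \cite{Ainsworth04,AF}, we measure its accuracy by
\[
R_{h,N}=\frac{\ee^{i\Omega}-\lambda_{h,N}}{\ee^{i\Omega}} .
\]
The \emph{order} of a scheme is the exponent of the leading power of $\Omega$ in $R_{h,N}$.

\subsection{Summary of the results}
Table \ref{tab} gives the leading terms. Here
\begin{equation}\label{const}
\begin{aligned}
\mathsf C_N&=\frac12\Big[\frac{N!}{(2N+1)!}\Big]^2=\frac{2}{4^{N+1}[(2N+1)!!]^2},\\
\mathsf A_N&=\frac{8N^4+20N^3+10N^2+13N+15}{6N(2N-1)(2N+1)(2N+3)^2(2N+5)},
\end{aligned}
\end{equation}
and $\mathsf B_N$ is a non-zero real constant.

\begin{table}[ht]
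\caption{Leading term of $iR_{h,N}$.}\label{tab}
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccc}
\toprule
Method&$N=0$&$N=1$&$N\ge2$\\
\midrule
(A)&$\frac{\Omega^3}{24}$&$\frac{\Omega^5}{1080}$&$\frac{\mathsf C_N}{(2N+1)(2N+3)}\,\Omega^{2N+3}$\\
(A*)&$\frac{\Omega^5}{180}$&$\frac{53\,\Omega^7}{302400}$&$\mathsf A_N\mathsf C_N\,\Omega^{2N+5}$\\
(B)&$\frac{\Omega^5}{1080}$&$\frac{\Omega^9}{12700800}$&$\frac{(2N+1)\mathsf C_{2N+1}}{3(4N+5)}\,\Omega^{4N+5}$\\
(B*)&$\frac{\Omega^7}{16800}$&$\mathsf B_1\Omega^{11}$&$\mathsf B_N\,\Omega^{4N+7}$\\
\bottomrule
\end{tabular}
\end{table}

The first row is from \cite{AF}. The second and third rows are proved for all $N$ in Theorems \ref{thm:Astar} and \ref{thm:B}. The last row is our main result, Theorem \ref{thm:main}. It requires $N+2$ nonlinear order conditions to be solved for $\alpha^2,d_0,\dots,d_N$. The difficulty is to find a solution with \emph{all parameters positive}, without which \eqref{energy} would not give stability. The same theorem shows that order $4N+7$ cannot be exceeded when $\frac58\le\alpha^2\le\frac85$, a range that contains all four methods.

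\subsection{Interpretation}
The methods in Table \ref{tab} have $2N+2$ unknowns per cell, so it is fair to compare them with (U) and (C) of degree $2N+1$. By \cite[Theorem 2]{Ainsworth04}, method (C) then has order $4N+3$, while (U) has an amplitude error of order $4N+4$ and a phase error of order $4N+5$. For $N\ge2$, both (A) and (A*) lose this comparison. Method (B*) has a higher order than both classical schemes for every $N$.

The gain shows in the $L^2$ error at long times, with no special treatment of the initial data. By Theorem \ref{thm:long}, the error of (B*) for smooth data remains $\OO(h^{N+1})$ up to times of size $h^{-(3N+5)}$. For (A) and (A*), the same estimate gives the times $h^{-(N+1)}$ and $h^{-(N+3)}$.

\section{Dispersion analysis: the eigenvalue problem and the order conditions}\label{sec:disp}

Throughout this section
\[
\theta=\Omega/2\in\mathbb R\setminus\{0\},\qquad\lambda=\ee^{2i\xi},\qquad
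a=\alpha^{2(-1)^N},\qquad\eps=a-1 .
\]

\subsection{Notation and preliminaries}
We write $[\theta^n]F$ for the coefficient of $\theta^n$ in $F$. A sequence $e=(e_1,e_2,\dots)$ of positive numbers defines the odd formal power series
\[
K_e=\cfrac{\theta}{e_1-\cfrac{\theta^2}{e_2-\cdots}}=\frac{\theta}{e_1-\theta K_{(e_2,e_3,\dots)}} .
\]
Let $\Delta(\,)=1$, $\Delta(e_1)=e_1$ and
\begin{equation}\label{cont}
\Delta(e_1,\dots,e_k)=e_1\Delta(e_2,\dots,e_k)-\theta^2\Delta(e_3,\dots,e_k).
\end{equation}
Put $\pi_k=e_1\cdots e_k$ and
\[
p_k^e=\frac{\Delta(e_1,\dots,e_k)}{\pi_k},\qquad
q_k^e=\frac{\theta\Delta(e_2,\dots,e_k)}{\pi_k},\qquad
m_k(e)=\frac1{\pi_k\pi_{k+1}},
\]
with $\pi_0=p_0^e=1$ and $q_0^e=0$. The polynomials $p_k^e$ and $q_k^e$ have degree at most $k$, and $p_k^e(0)=1$. From $e_1K_e-\theta=\theta K_eK_{(e_2,\dots)}$ and \eqref{cont}, induction on $k$ gives the usual remainder formula
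\begin{equation}\label{rem}
p_k^eK_e-q_k^e=m_k(e)\,\theta^{2k+1}+\OO(\theta^{2k+3}).
\end{equation}
The sequence is recovered from the numbers $m_k=m_k(e)$ by
\begin{equation}\label{recover}
\pi_{k+1}=\frac{m_{k-1}m_{k-3}\cdots}{m_km_{k-2}\cdots},\qquad e_{k+1}=\frac{\pi_{k+1}}{\pi_k},
\end{equation}
where the products run over non-negative indices.

We reserve the letter $f$ for the sequence $f_k=2N+2k+1$. The recurrence for the spherical Bessel functions $j_n$ gives
\begin{equation}\label{bessel}
K_f=\frac{j_{N+1}(\theta)}{j_N(\theta)},\qquad\theta\cot\theta=1-\theta K_{(3,5,7,\dots)} .
\end{equation}
For a positive sequence $e$ and $a>0$, define the \emph{defect}
\begin{equation}\label{defect}
\DD(\theta)=K_e-K_f-\eps(\sin\theta-K_e\cos\theta)(\cos\theta+K_f\sin\theta)
=\sum_{k\ge0}\DD_k\theta^{2k+1},
\end{equation}
and the numbers
\begin{equation}\label{G}
G_k=(-1)^k[\theta^{2k+1}]\,(p_k^e\sin\theta-q_k^e\cos\theta)(p_k^f\cos\theta+q_k^f\sin\theta).
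\end{equation}
For fixed $N$, $G_k$ is a continuous function of $e_1,\dots,e_k$ alone. With $b=1/f_1$ and $\beta=1/e_1$, we have
\[
G_0=1,\qquad G_1=(1-b)(1-\beta)-\tfrac13 .
\]

\begin{lemma}\label{lem:rec}
If $\DD_l=0$ for all $l<k$, then
\begin{equation}\label{rec}
\DD_k=a\,m_k(e)-m_k(f)-(-1)^k\eps G_k .
\end{equation}
In particular, $\DD_0=0$ if and only if $a=(1-b)/(1-\beta)$.
\end{lemma}

\begin{proof}
By hypothesis, $\DD_k=[\theta^{2k+1}]\,p_k^ep_k^f\DD$. Insert \eqref{rem} for $e$ and for $f$. Since $p_k^fq_k^e-p_k^eq_k^f$ has degree at most $2k$, the term $K_e-K_f$ contributes $m_k(e)-m_k(f)$. The last term of \eqref{defect} contributes $-\eps\big((-1)^kG_k-m_k(e)\big)$.
\end{proof}

\subsection{Conditions for an eigenvalue}
Let $w_n^+=2n+1$ and $w_n^-=-d_n$. Define $c_n^\pm=c_n^\pm(\theta,\xi)$ by
\begin{equation}\label{three}
c_{-1}^\pm=\cos\xi,\qquad c_0^\pm=\sin\xi,\qquad
c_{n+1}^\pm=\frac{w_n^\pm}{\theta}c_n^\pm-c_{n-1}^\pm\quad(0\le n\le N),
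\end{equation}
and set
\[
X^\pm=c_N^\pm\cos\xi+c_{N+1}^\pm\sin\xi,\qquad
Y^\pm=c_N^\pm\sin\xi-c_{N+1}^\pm\cos\xi .
\]
The next result extends the eigenvalue conditions of \cite{AF} to arbitrary weights.

\begin{theorem}\label{thm:eig}
The number $\lambda=\ee^{2i\xi}$ is the multiplier of a non-zero Bloch wave \eqref{bloch} precisely when
\begin{equation}\label{disp}
Y^+Y^-+aX^+X^-=0 .
\end{equation}
\end{theorem}

\begin{proof}
Omit the factor $\ee^{-i\omega t}$. The fluxes at $x=\pm h/2$ have the form $\widehat u_h=g^+\ee^{\pm i\xi}$ and $\widehat\phi_h=g^-\ee^{\pm i\xi}$. Let $(W,g,w_n,c_n)$ stand for either $(U,g^+,w_n^+,c_n^+)$ or $(\Phi,g^-,w_n^-,c_n^-)$. Write $W=\sum_nW_nP_n$, and put
\[
2\chi_n=g\big(\ee^{i\xi}-(-1)^n\ee^{-i\xi}\big)-\int_{-1}^1WP_n'\,\mathrm ds\quad(0\le n\le N+1),
\qquad\chi_{-1}=g\cos\xi .
\]
Tested with $P_n$, the scheme \eqref{scheme} reads $i\theta W_n=w_n\chi_n$, $0\le n\le N$. For given $g$ this is a non-singular triangular system for $W$. We have $\chi_0=ig\sin\xi$, and $P_{n+1}'-P_{n-1}'=(2n+1)P_n$ gives $\chi_{n+1}=\chi_{n-1}-W_n$ for $0\le n\le N$. Comparing with \eqref{three}, we obtain
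\begin{equation}\label{coef}
\chi_n=i^{n+1}g\,c_n,\qquad W_n=i^ng\,w_nc_n/\theta .
\end{equation}

It remains to impose \eqref{flux}. Set
\[
J_W=\ee^{i\xi}W(-1)-\ee^{-i\xi}W(1),\qquad
Z_W=2g-\ee^{i\xi}W(-1)-\ee^{-i\xi}W(1).
\]
Then \eqref{flux} says that $Z_U=\alpha J_\Phi$ and $Z_\Phi=\alpha J_U$. For $n=N$ and $n=N+1$, $P_n$ is orthogonal to $W'$, so integration by parts yields
\[
4\chi_n=\ee^{i\xi}(Z_W+J_W)-(-1)^n\ee^{-i\xi}(Z_W-J_W).
\]
Solving these two equations and using \eqref{coef}, we get
\[
Z_W+J_W=2i^{N+1}g(X-iY),\qquad Z_W-J_W=(-1)^{N+1}2i^{N+1}g(X+iY).
\]
Hence \eqref{flux} is equivalent to the pair of equations
\begin{equation}\label{pair}
-ig^\pm Y^\pm=\alpha g^\mp X^\mp\quad(N\text{ even}),\qquad
g^\pm X^\pm=-i\alpha g^\mp Y^\mp\quad(N\text{ odd}).
\end{equation}
By \eqref{coef} and \eqref{flux}, the wave vanishes if and only if $g^+=g^-=0$. The determinant of \eqref{pair} is a non-zero multiple of the left side of \eqref{disp}.
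\end{proof}

\subsection{Properties of the physical eigenvalue}
To the weights we attach the sequence
\begin{equation}\label{eseq}
e=(d_N,\dots,d_1,\ d_0+1,\ 3,5,7,\dots).
\end{equation}
Thus $e_{N+1}=d_0+1$, $e_{N+2}=3$ and $e_{N+3}=5$. By \eqref{bessel}, the corresponding defect is analytic near $\theta=0$.

\begin{theorem}\label{thm:err}
Let $\alpha,d_0,\dots,d_N>0$. For small $\theta$, equation \eqref{disp} has exactly one root with $\xi/\theta$ near $1$. This root is real, and for $\lambda_{h,N}=\ee^{2i\xi}$ we have
\begin{equation}\label{err}
R_{h,N}=-i\,\mathsf C_N\,\Omega^{2N+2}\,\DD(\Omega/2)\,\big(1+\OO(\Omega^2)\big),
\end{equation}
where $\DD$ is the defect of \eqref{eseq}. In particular, the order is $2N+2k+3$ if $\DD_k$ is the first non-zero coefficient of $\DD$.
\end{theorem}

\begin{proof}
Put $\xi=z\theta$. By \eqref{three}, $\theta^{n-1}c_n^\pm$ is analytic in $(\theta,z)$ for $n\ge0$, and at $\theta=0$
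\[
\theta^Nc_N^\pm=0,\qquad\theta^Nc_{N+1}^\pm=w_1^\pm\cdots w_N^\pm(w_0^\pm z-1).
\]
So $\theta^{2N}$ times the left side of \eqref{disp} is analytic, and at $\theta=0$ it is a non-zero multiple of $(z-1)(d_0z+1)$. The implicit function theorem gives a unique root $z(\theta)$ near $1$, which is real and analytic.

Let $r=c_{N+1}^+/c_N^+$, $T_n=-c_n^-/c_{n+1}^-$ and $T=T_N$. Division by $-c_N^+c_{N+1}^-$ turns \eqref{disp} into
\[
\mathcal F(\theta,\xi):=T-r-\eps(\sin\xi-T\cos\xi)(\cos\xi+r\sin\xi)=0 .
\]
By \eqref{three},
\begin{equation}\label{T}
T_0=\frac{\theta}{d_0+\theta\cot\xi},\qquad T_n=\frac{\theta}{d_n-\theta T_{n-1}} .
\end{equation}
Each $T_n$ is therefore analytic near $(\theta,z)=(0,1)$ and vanishes at $\theta=0$. Consequently $T_n=\OO(\theta)$ and $\partial_\xi T_n=\OO(1)$ there. By \eqref{bessel}, $T(\theta,\theta)=K_e$. Moreover,
\[
S_n:=c_n^+(\theta,\theta)=\theta j_n(\theta)=\frac{\theta^{n+1}}{(2n+1)!!}\big(1+\OO(\theta^2)\big),
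\]
so $r(\theta,\theta)=K_f$ and $\mathcal F(\theta,\theta)=\DD(\theta)$.

Now let $\xi=\theta+\delta$, where $\delta=\theta^{2N+3}\eta$ and $\eta$ ranges over a bounded real interval. By linearity of \eqref{three},
\begin{equation}\label{cS}
c_n^+=S_n\cos\delta+c_n^+(\theta,\theta+\tfrac\pi2)\sin\delta=S_n+\OO(\delta\theta^{-n}),\qquad n\ge0 .
\end{equation}
In particular $c_N^+=S_N(1+\OO(\theta^2))\ne0$, so the division above is legitimate. The quantity $c_{n+1}^+S_n-c_n^+S_{n+1}$ does not depend on $n$, and equals $\sin\delta$ for $n=-1$. Hence
\[
r-K_f=\frac{\sin\delta}{c_N^+S_N}=[(2N+1)!!]^2\,\theta\eta\,\big(1+\OO(\theta^2)\big).
\]
In the product term of $\mathcal F$, the coefficient of $r$ is $\OO(\theta^2)$. The functions $T$, $\sin\xi$ and $\cos\xi$ differ from their values at $\xi=\theta$ by $\OO(\delta)=\OO(\theta^3\eta)$. Therefore, uniformly in $\eta$,
\[
\mathcal F(\theta,\theta+\delta)=\DD(\theta)-[(2N+1)!!]^2\,\theta\eta\,\big(1+\OO(\theta^2)\big).
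\]
Since $\DD=\OO(\theta)$, this changes sign on a sufficiently large fixed $\eta$-interval. By uniqueness, the resulting root is the one found above, and so
\[
\xi-\theta=\frac{\theta^{2N+2}}{[(2N+1)!!]^2}\,\DD(\theta)\,\big(1+\OO(\theta^2)\big).
\]
Now \eqref{err} follows from $R_{h,N}=1-\ee^{2i(\xi-\theta)}$ and \eqref{const}.
\end{proof}

\subsection{The order conditions. Standard weights}

\begin{theorem}\label{thm:Astar}
Let $d_n=2n+1$. For every $N\ge0$, method {\rm(A*)} has order exactly $2N+5$, with the leading term given in Table \ref{tab}. Every other $\alpha>0$ gives order $2N+3$.
\end{theorem}

\begin{proof}
The pair $(e_1,e_2)$ equals $(2,3)$ for $N=0$, $(3,2)$ for $N=1$, and $(2N+1,2N-1)$ for $N\ge2$. By Lemma \ref{lem:rec}, $\DD_0=0$ is equivalent to \eqref{Astar}, and in that case
\begin{equation}\label{D1}
\DD_1=\frac{a}{e_1^2e_2}-\frac1{(2N+3)^2(2N+5)}+\eps G_1 .
\end{equation}
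This is $4/45$ for $N=0$ and $53/525$ for $N=1$. For $N\ge2$ we have
\[
\eps=\frac1{N(2N+3)},\qquad G_1=\frac{8N^2+4N-3}{3(2N+1)(2N+3)},
\]
and \eqref{D1} sums to $8\mathsf A_N>0$. By \eqref{err}, the leading term of $iR_{h,N}$ is $\frac18\mathsf C_N\DD_1\Omega^{2N+5}$.
\end{proof}

\begin{remark}[The constants of Ainsworth and Fu]
For $N\ge2$, the numbers tabulated in \cite{AF} are thus $E_N=(2N+1)^{2N+2}\mathsf A_N\mathsf C_N$. For example, $E_3=0.009693\ldots$ and $E_4=0.01139\ldots$, in agreement with their table.
\end{remark}

\begin{remark}[Changing only the auxiliary speed]
The weights $d_n=\sigma(2n+1)$ give an ordinary DG discretisation of $\phi_t-\sigma\phi_x=0$. Let $N\ge1$ and choose $a$ so that $\DD_0=0$. At $\sigma=(2N+3)/(2N+1)$ we have $e_1=f_1$, $\eps=0$ and $e_2<f_2$, so \eqref{D1} is positive. As $\sigma\to\infty$ it tends to $-m_1(f)-b(\frac23-b)<0$. Hence some speed $\sigma$ already gives order at least $2N+7$.
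\end{remark}

\subsection{The order conditions. General weights, case $\alpha=1$}

\begin{theorem}\label{thm:B}
For every $N\ge0$, method {\rm(B)} satisfies
\[
R_{h,N}=-i\,\frac{(2N+1)\,\mathsf C_{2N+1}}{3(4N+5)}\,\Omega^{4N+5}+\OO(\Omega^{4N+7}).
\]
With $\alpha=1$, all other positive weights give order at most $4N+3$.
\end{theorem}

\begin{proof}
Here $\eps=0$. By \eqref{rec} and \eqref{recover}, $\DD_0=\dots=\DD_N=0$ holds if and only if $e_k=f_k$ for $k\le N+1$, which is \eqref{B}. Since $e_{N+2}=3$ and $f_{N+2}=4N+5$, we then have
\[
\DD_{N+1}=\Big[\frac{(2N+1)!!}{(4N+3)!!}\Big]^2\Big(\frac13-\frac1{4N+5}\Big).
\]
Insert this in \eqref{err} and use \eqref{const}.
\end{proof}

\begin{remark}[Why the order doubles]
For method (C) of degree $2N+1$, the proof of Theorem \ref{thm:eig} gives the condition $c^+_{2N+2}/c^+_{2N+1}=-\cot\xi$. Running \eqref{three} downwards turns this into $r=T$, with $d_n=4N+3-2n$ for all $0\le n\le N$. With these weights and $\alpha=1$, the $n$th mode of $\phi_h$ therefore acts in the dispersion relation as the missing mode $2N+1-n$ of $u_h$. Lowering $d_0$ by one changes the mass of the highest of these modes and gains two further orders, in the spirit of \cite{AW}.
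\end{remark}

\subsection{The order conditions. General weights and general $\alpha$}
We now come to the main result.

\begin{theorem}\label{thm:main}
Let $N\ge0$.
\begin{enumerate}
\item[(i)] There are $\alpha$ with $\frac45<\alpha^2<1$ and weights $d_0,\dots,d_N>0$ such that
\[
R_{h,N}=-i\,\mathsf B_N\Omega^{4N+7}+\OO(\Omega^{4N+9}),\qquad\mathsf B_N\in\mathbb R\setminus\{0\}.
\]
\item[(ii)] If $\frac58\le\alpha^2\le\frac85$, then no positive weights give $R_{h,N}=o(\Omega^{4N+7})$.
\end{enumerate}
\end{theorem}

Method (B*) denotes any scheme as in (i). The proof rests on three lemmas, in which $N\ge1$, $a>0$, and $e$ is an arbitrary positive sequence. The first determines the sign of the last term in \eqref{rec}.

\begin{lemma}\label{lem:pos}
If $e_1>2N+2$, then $G_k>0$ for $0\le k\le N+2$.
\end{lemma}

\begin{proof}
Let $k\ge1$ and put $\theta=iy$. By \eqref{cont}, every $\Delta$ is then an even polynomial in $y$ with non-negative coefficients, and
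\[
q_k^e=iyQ^e,\qquad p_k^e=e_1Q^e+y^2L^e .
\]
Here $Q^e=\Delta(e_2,\dots,e_k)/\pi_k$, and $L^e=\Delta(e_3,\dots,e_k)/\pi_k$ for $k\ge2$, while $L^e=0$ for $k=1$. The same holds for $f$. The substitution absorbs the sign in \eqref{G}, so $G_k$ is the coefficient of $y^{2k+1}$ in
\begin{equation}\label{four}
Q^eQ^fH_1+y^2Q^eL^fH_2+y^2L^eQ^fH_3+y^4L^eL^f\sinh y\cosh y ,
\end{equation}
where
\begin{gather*}
H_1=(e_1\sinh y-y\cosh y)(f_1\cosh y-y\sinh y),\\
H_2=(e_1\sinh y-y\cosh y)\cosh y,\qquad H_3=(f_1\cosh y-y\sinh y)\sinh y .
\end{gather*}
These functions are odd. Their coefficients of $y$ are $f_1(e_1-1)$, $e_1-1$ and $f_1$, which are positive. For odd $n\ge3$, the double angle formulas show that their coefficients of $y^n$ are $2^{n-1}/n!$ times
\[
\Big(e_1-\frac n2\Big)\Big(f_1-\frac n2\Big)-\frac n4,\qquad e_1-\frac n2,\qquad f_1-\frac n2,
\]
respectively. Only $n\le2k+1\le2N+5$ matters. In this range the last two expressions are positive and the first decreases with $n$. At $n=2N+3$ the first exceeds $N(N+\frac32)$, and at $n=2N+5$ it exceeds $(N+1)(N-\frac32)$.

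Unless $(N,k)=(1,3)$, every contribution to $G_k$ is therefore non-negative, and the contribution $Q^e(0)Q^f(0)[y^{2k+1}]H_1$ is positive. If $(N,k)=(1,3)$, the only contribution that may be negative is
\[
Q^e(0)Q^f(0)\,[y^7]H_1>-\tfrac4{315}\,Q^e(0)Q^f(0).
\]
In that case $L^f(0)=Q^f(0)/7$ and $[y^5]H_2>\frac15$. So the second term of \eqref{four} contributes more than $\frac9{315}Q^e(0)Q^f(0)$, and again $G_k>0$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $\DD_0=\DD_1=0$ and $e_1\ge2$, then $e_1>2N+2$ and $\frac45<a<\frac{16}{15}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rec}, $\eps=(\beta-b)/(1-\beta)$ and $\eps G_1=m_1(f)-a\,m_1(e)$. Hence
\[
\Gamma(\beta):=(1-b)(\beta-b)-\frac{\beta-b}{3(1-\beta)}=\eps G_1<m_1(f)=\frac1{(2N+3)^2(2N+5)} .
\]
The function $\Gamma$ is concave on $(0,1)$. Since $b\le\frac15$,
\[
\Gamma(\tfrac12)=(\tfrac12-b)(\tfrac13-b)\ge\frac1{25},\qquad
\Gamma\Big(\frac1{2N+2}\Big)=\frac{4N}{3(2N+1)(2N+3)^2}.
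\]
Both values exceed $m_1(f)$, so $\beta\notin[\frac1{2N+2},\frac12]$. Thus $\beta<\frac1{2N+2}$, and the bounds on $a=(1-b)/(1-\beta)$ follow.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $1\le k\le N+2$. Suppose that $\DD_0=\dots=\DD_k=0$, $e_1\ge2$ and $(-1)^k\eps\le0$. Then, for $0\le l\le k$,
\begin{equation}\label{alt}
a\,m_l(e)\le m_l(f)\ \text{ if $k-l$ is even},\qquad
a\,m_l(e)\ge m_l(f)\ \text{ if $k-l$ is odd}.
\end{equation}
Moreover, $e_{k+1}\ge\frac45f_{k+1}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:gap} and \ref{lem:pos}, $G_l>0$, so \eqref{alt} follows from \eqref{rec}. By \eqref{recover}, $e_{k+1}$ is a product of integer powers of $m_0,\dots,m_k$ of total degree $(-1)^{k+1}$. The exponent of $m_l$ is negative for even $k-l$ and positive for odd $k-l$. Hence \eqref{alt} gives $a^{(-1)^{k+1}}e_{k+1}\ge f_{k+1}$. Finally, $a$ and $1/a$ both exceed $\frac45$ by Lemma \ref{lem:gap}.
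\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $N=0$, both parts follow from the calculation leading to \eqref{N0}. Let $N\ge1$.

\emph{Part} (ii). Suppose that $R_{h,N}=o(\Omega^{4N+7})$. By Theorem \ref{thm:err}, the sequence \eqref{eseq} satisfies $\DD_0=\dots=\DD_{N+2}=0$. Then $1-\beta=(1-b)/a\ge\frac45\cdot\frac58=\frac12$, so $e_1\ge2$. Choose $k\in\{N+1,N+2\}$ with $(-1)^k\eps\le0$. Lemma \ref{lem:comp} gives $e_{k+1}\ge\frac45(4N+5)>5$. But $e_{k+1}$ is $3$ or $5$, a contradiction.

\emph{Part} (i). We deform method (B), keeping the first $N+1$ order conditions satisfied, until the next one holds too. Put $\eps=(-1)^{N+1}\tau$ with $\tau\ge0$, and fix $(e_{N+2},e_{N+3},\dots)=(3,5,\dots)$. By Lemma \ref{lem:rec}, the conditions $\DD_0=\dots=\DD_N=0$ read
\begin{equation}\label{tri}
\frac{a}{\pi_k^2\,e_{k+1}}=m_k(f)+(-1)^k\eps\,G_k(e_1,\dots,e_k),\qquad k=0,\dots,N .
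\end{equation}
They determine $e_1,\dots,e_{N+1}$ one after another. Let $\mathcal T$ be the set of $\tau\ge0$ for which $a>0$ and this procedure yields finite positive values. It is open in $[0,\infty)$, and the $e_k$ are continuous on it. It contains $0$, where $e_k=f_k$ for $k\le N+1$. Let $[0,\tau^*)$ be the component of $\mathcal T$ containing $0$.

Since $e_1(0)=2N+3$ and Lemma \ref{lem:gap} excludes the values $[2,2N+2]$, continuity gives $e_1>2N+2$ on $[0,\tau^*)$. Hence $\frac45<a<\frac{16}{15}$ there, and $\tau^*$ is finite. Lemma \ref{lem:comp} applies on $[0,\tau^*)$ with $k=N$.

We claim that $\pi_{N+1}$ is unbounded on $[0,\tau^*)$. By \eqref{recover}, it is the product of the factors
\[
m_N^{-1},\quad m_{N-1},\quad m_{N-2}^{-1},\quad\dots,\quad m_0^{\pm1}.
\]
By \eqref{alt}, each factor is bounded below by a positive constant. If the product were bounded, each factor would also be bounded above. By \eqref{recover}, $(e_1,\dots,e_{N+1})$ would then stay in a compact subset of $(0,\infty)^{N+1}$. A limit point as $\tau\to\tau^*$ would be a positive solution of \eqref{tri} at $\tau^*$, where $a\ge\frac45$. This would give $\tau^*\in\mathcal T$, contrary to the definition of $\tau^*$. The claim is proved.

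On $[0,\tau^*)$, Lemma \ref{lem:rec} gives
\begin{equation}\label{last}
\DD_{N+1}=\frac{a}{3\pi_{N+1}^2}-m_{N+1}(f)-\tau G_{N+1},
\end{equation}
and $G_{N+1}>0$ by Lemma \ref{lem:pos}. This continuous function of $\tau$ is positive at $\tau=0$, by the proof of Theorem \ref{thm:B}. It is negative wherever $\pi_{N+1}$ is large enough. So it vanishes at some $\tau\in(0,\tau^*)$.

At this $\tau$, Lemma \ref{lem:comp} gives $e_{N+1}\ge\frac45(4N+3)>1$. Therefore $e$ has the form \eqref{eseq} with the positive weights
\[
d_0=e_{N+1}-1,\qquad d_n=e_{N+1-n}\quad(1\le n\le N).
\]
We have $\alpha^2=a\in(\frac45,1)$ for even $N$, and $\alpha^2=1/a\in(\frac{15}{16},1)$ for odd $N$. Since $\DD_0=\dots=\DD_{N+1}=0$, Theorem \ref{thm:err} gives the stated expansion with $\mathsf B_N=2^{-2N-5}\mathsf C_N\DD_{N+2}$. By part (ii), $\mathsf B_N\ne0$.
\end{proof}

\begin{remark}[Computing the parameters]
The proof reduces the construction of (B*) to finding a zero of the scalar function \eqref{last}, which is evaluated through the explicit recursion \eqref{tri}. For $N=1$ this gives $\alpha^2\approx0.99777$, $d_0\approx7.110$, $d_1\approx4.956$ and $\mathsf B_1\approx3.0\times10^{-9}$. In an implementation the zero should be found to working precision.
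\end{remark}

\subsection{The error at long times}
Finally, we show that the order of $R_{h,N}$ controls the growth of the error for general smooth data.

\begin{theorem}\label{thm:long}
Fix $\alpha,d_0,\dots,d_N>0$, and suppose that $R_{h,N}=\OO(\Omega^\nu)$ with $\nu\ge2N+3$. Let $u_0\in H^\nu(\mathbb R)$, let $u_h(0)$ be its $L^2$ projection onto $V_h^N$, and let $\phi_h(0)=0$. Then, with $C$ independent of $h$, $t$ and $u_0$,
\[
\|u(t)-u_h(t)\|_{L^2}+\|\phi_h(t)\|_{L^2}
\le C\big(h^{N+1}\|u_0\|_{H^{N+1}}+t\,h^{\nu-1}\|u_0\|_{H^\nu}\big).
\]
For method {\rm(B*)} this holds with $\nu-1=4N+6$.
\end{theorem}

\begin{proof}
Consider the Bloch wave of Theorem \ref{thm:err}. The proof of that theorem gives $Y^-=-c_{N+1}^-(1+\OO(\theta^2))\ne0$ and $X^+=\OO(\theta^{N+1})$. By \eqref{pair} we may normalise $g^+=1$, and then $g^-c_{N+1}^-=\OO(\theta^{N+1})$. For $0\le n\le N$ we have $|c_n^-/c_{N+1}^-|=|T_n\cdots T_N|=\OO(\theta)$. So \eqref{coef} gives $\Phi=\OO(\theta^{N+1})$.

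By \eqref{coef} and \eqref{cS}, $U_n=i^n(2n+1)j_n(\theta)+\OO(\theta^{N+2})$. The main term is the $n$th Legendre coefficient of $\ee^{i\theta s}$. Since $\theta\mapsto\xi$ is invertible near $0$, we can label these waves by $\zeta=2\xi/h$, for $|\zeta|h\le\kappa_0$ with some fixed $\kappa_0\in(0,\pi)$. We have shown that
\begin{equation}\label{wave}
|U_\zeta(s)-\ee^{i\zeta hs/2}|+|\Phi_\zeta(s)|\le C|\zeta h|^{N+1},
\qquad|\omega(\zeta)-\zeta|\le C|\zeta|^\nu h^{\nu-1}.
\end{equation}

Let $\tilde u_0$ be the unitary Fourier transform of $u_0$, and define a solution $\mathbf w$ of \eqref{scheme}--\eqref{flux} by
\[
\mathbf w(t)|_{I_j}=\frac1{\sqrt{2\pi}}\int_{|\zeta|h\le\kappa_0}
\tilde u_0(\zeta)\,\ee^{i(\zeta jh-\omega(\zeta)t)}\big(U_\zeta(s),\Phi_\zeta(s)\big)\,\mathrm d\zeta .
\]
The part of $u(t)$ with frequencies $|\zeta|h>\kappa_0$ has norm at most $Ch^{N+1}\|u_0\|_{H^{N+1}}$. To compare the remaining part with $\mathbf w$, apply Parseval's identity in $j$ for each fixed $s$, use \eqref{wave}, and integrate in $s$. This gives
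\[
\|\mathbf w(t)-(u(t),0)\|_{L^2}\le C\big(h^{N+1}\|u_0\|_{H^{N+1}}+t\,h^{\nu-1}\|u_0\|_{H^\nu}\big).
\]
In particular, $(u_h,\phi_h)-\mathbf w$ has norm at most $Ch^{N+1}\|u_0\|_{H^{N+1}}$ at $t=0$. Such a bound then holds for all $t$ by \eqref{energy}, because the weights are positive and so the energy norm is equivalent to the $L^2$ norm uniformly in $h$. The triangle inequality finishes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

Rescaling the auxiliary mass matrix of the Fu--Shu method raises the order of its dispersion error from $2N+3$ to $4N+5$ with the original flux, and from $2N+5$ to $4N+7$ with a tuned flux, for every degree $N$. The order $4N+5$ is optimal for $\alpha=1$. The order $4N+7$ is optimal for $\frac58\le\alpha^2\le\frac85$; for $N\ge1$ we have not proved optimality over all $\alpha$.

The analysis concerns the semi-discrete scheme on uniform meshes. Non-uniform meshes remain to be studied, as does the effect of the larger weights on the admissible step of an explicit time integrator.

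\begin{thebibliography}{99}

\bibitem{Ainsworth04}
M.~Ainsworth, \emph{Dispersive and dissipative behaviour of high order discontinuous Galerkin finite element methods}, J. Comput. Phys., 198 (2004), pp.~106--130.

\bibitem{AF}
M.~Ainsworth and G.~Fu, \emph{Dispersive behavior of an energy-conserving discontinuous Galerkin method for the one-way wave equation}, arXiv:1806.04306 (2018).

\bibitem{AMM}
M.~Ainsworth, P.~Monk, and W.~Muniz, \emph{Dispersive and dissipative properties of discontinuous Galerkin finite element methods for the second-order wave equation}, J. Sci. Comput., 27 (2006), pp.~5--40.

\bibitem{AW}
M.~Ainsworth and H.~A. Wajid, \emph{Optimally blended spectral-finite element scheme for wave propagation and nonstandard reduced integration}, SIAM J. Numer. Anal., 48 (2010), pp.~346--371.

\bibitem{CCLX}
Y.~Cheng, C.-S. Chou, F.~Li, and Y.~Xing, \emph{$L^2$ stable discontinuous Galerkin methods for one-dimensional two-way wave equations}, Math. Comp., 86 (2017), pp.~121--155.

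\bibitem{DN}
M.~Dufresne-Pich\'e and S.~Nadarajah, \emph{On the superconvergence of ESFR schemes}, arXiv:2510.24111 (2025).

\bibitem{FuShu}
G.~Fu and C.-W. Shu, \emph{Optimal energy-conserving discontinuous Galerkin methods for linear symmetric hyperbolic systems}, arXiv:1804.10307 (2018).

\bibitem{HuAtkins}
F.~Q. Hu and H.~L. Atkins, \emph{Eigensolution analysis of the discontinuous Galerkin method with nonuniform grids: I. One space dimension}, J. Comput. Phys., 182 (2002), pp.~516--545.

\bibitem{SunXing}
Z.~Sun and Y.~Xing, \emph{Optimal error estimates of discontinuous Galerkin methods with generalized fluxes for wave equations on unstructured meshes}, Math. Comp., 90 (2021), pp.~1741--1772.

\bibitem{VCJ}
P.~E. Vincent, P.~Castonguay, and A.~Jameson, \emph{A new class of high-order energy stable flux reconstruction schemes}, J. Sci. Comput., 47 (2011), pp.~50--72.

\end{thebibliography}

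\end{document}
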